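\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{hsy}{Theorem HSY}
\newtheorem*{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\bH}{\mathbf H}
\newcommand{\ep}{\epsilon}
\newcommand{\spn}[1]{\langle #1\rangle}

\begin{document}

\title[Multiple recurrence without commutativity]{Multiple recurrence without commutativity: $\Z^k$-actions and the exact range of iterates}
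\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37B20; 37B05}
\keywords{Multiple recurrence, minimal systems, saturation theorems, Nil-Bohr sets}

\begin{abstract}
Let $T_1,\dots,T_k$ be commuting homeomorphisms generating a minimal action on $X$, and let $p_1,\dots,p_k$ be pairwise linearly independent nonlinear integral polynomials vanishing at $0$. We prove that for a residual set of $x\in X$, and for every minimal point $z$ of every system $(Z,S)$, the times $n$ at which $S^nz$ is near $z$ and all $T_i^{p_i(n)}x$ are near $x$ form a central set. Our general statement contains the theorem of Huang, Shao and Ye on powers of one homeomorphism. We also determine exactly which polynomial iterates of arbitrary minimal homeomorphisms always have a common recurrent point. This proves the three conjectures of Huang, Shao and Ye.
\end{abstract}

\maketitle

\section{Introduction}

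This section contains the background, the results, and a case that we leave open. A \emph{t.d.s.} is a compact metric space with a homeomorphism. A polynomial is \emph{integral} if its values at integer points are integers, and a \emph{polynomial map} $\Z^m\to\Z^k$ is a map whose coordinates are integral polynomials. For commuting homeomorphisms $T_1,\dots,T_k$ and $v\in\Z^k$ we write $T^v=T_1^{v_1}\cdots T_k^{v_k}$.

\subsection{Motivation}\
\medskip

Commuting homeomorphisms of a compact metric space have points that recur simultaneously along any finite set of integral polynomials vanishing at $0$. This is due to Furstenberg and Weiss \cite{FW} for linear polynomials and to Bergelson and Leibman \cite{BL} in general. Without commutativity it fails \cite[p.~40]{F}. In ergodic theory, Frantzikinakis and Host \cite{FH} recovered a positive result for one linear and one nonlinear iterate under a zero entropy hypothesis. Kosloff and Sanadhya \cite{KS} gave zero entropy counterexamples for other pairs of iterates.

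Huang, Shao and Ye found a topological counterpart in which minimality is the only hypothesis.

\begin{hsy}[\cite{HSY}]
Let $(X,T)$ be minimal and let $p_1,\dots,p_d$ be nonlinear integral polynomials vanishing at $0$. For $x$ in a residual subset of $X$, every minimal point $z$ of every t.d.s.\ $(Z,S)$, and all neighbourhoods $U$ of $x$ and $V$ of $z$, the set
$\{n: S^nz\in V,\ T^{p_1(n)}x\in U,\dots,T^{p_d(n)}x\in U\}$
is piecewise syndetic.
\end{hsy}

They conjectured that two minimal homeomorphisms need not have a common recurrent point in three nearby situations: two linear iterates, two nonlinear iterates, and $T^n,T^{2n},S^{n^2}$.

This leaves two questions. Can the powers of $T$ be replaced by several commuting homeomorphisms, as in the Bergelson--Leibman theorem? Exactly which iterates of arbitrary minimal homeomorphisms are jointly recurrent? We answer the first under an independence condition, and the second completely.

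\subsection{Main results}\
\medskip

Let $\A=\{g_1,\dots,g_d\}$ be a family of polynomial maps $\Z\to\Z^k$ vanishing at $0$. We consider two conditions, each required for every homomorphism $\phi:\Z^k\to\Z$.
\begin{enumerate}
\item[(N)] No $\phi\circ g_i$ has degree exactly $1$.
\item[(D)] If $i\ne j$ and $\phi\circ g_i=\phi\circ g_j$, then both are zero.
\end{enumerate}
Put $N_\A(x,U)=\{n\in\N:T^{g_i(n)}x\in U\text{ for all }i\}$. Nil-Bohr$_0$ sets and central sets are recalled in Section~\ref{sec:pre}.

\begin{thm}\label{thm:main}
Let $T_1,\dots,T_k$ be commuting homeomorphisms generating a minimal $\Z^k$-action on a compact metric space $X$. There is a residual set $X_0\subseteq X$ such that the following holds for every $x\in X_0$, every neighbourhood $U$ of $x$, and every family $\A$ satisfying {\rm(N)} and {\rm(D)}.
\begin{enumerate}
\item $N_\A(x,U)$ contains the intersection of a Nil-Bohr$_0$ set with a thick subset of $\N$.
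\item For every minimal point $z$ of every t.d.s.\ $(Z,S)$ and every neighbourhood $V$ of $z$, the set $\{n\in N_\A(x,U):S^nz\in V\}$ is central. In particular it is piecewise syndetic.
\end{enumerate}
\end{thm}

No individual $T_i$ is assumed to be minimal or transitive. For $k=1$, every set of nonlinear polynomials vanishing at $0$ satisfies (N) and (D), so we recover Theorem HSY with a stronger conclusion.

Now let $S_1,\dots,S_r$ be arbitrary homeomorphisms of $X$ and let $\A_1,\dots,\A_r$ be finite sets of integral polynomials. Call $x$ \emph{jointly recurrent} if there are integers $n_j$ with $|n_j|\to\infty$ such that $S_i^{p(n_j)}x\to x$ for all $i$ and all $p\in\A_i$.

\begin{thm}\label{thm:class}
Let $r\ge2$ and let $\A_1,\dots,\A_r$ be nonempty finite sets of nonconstant integral polynomials vanishing at $0$. The following are equivalent.
\begin{enumerate}
\item Any minimal homeomorphisms $S_1,\dots,S_r$ of the Cantor set have a jointly recurrent point.
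\item Any minimal homeomorphisms $S_1,\dots,S_r$ of a compact metric space have a residual set of jointly recurrent points.
\item $r=2$, one of the two sets consists of a single linear polynomial, and the other contains no linear polynomial.
\end{enumerate}
\end{thm}

The implication (3)$\Rightarrow$(2) already follows from Theorem HSY. The new part is (1)$\Rightarrow$(3).

\subsection{Consequences and related results}\
\medskip

The next corollary is Theorem~\ref{thm:main} for the maps $n\mapsto p(n)e_i$, $p\in\A_i$, with $z=x$.

\begin{cor}
Let $T_1,\dots,T_k$ be as in Theorem~\ref{thm:main}. Let $\A_1,\dots,\A_k$ be finite sets of nonlinear integral polynomials vanishing at $0$, such that polynomials taken from different sets are never proportional. Then for every $x\in X_0$ and every minimal homeomorphism $S$ of $X$ there is a sequence $n_j\to\infty$ with
$$S^{n_j}x\to x\quad\text{and}\quad T_i^{p(n_j)}x\to x\qquad(1\le i\le k,\ p\in\A_i).$$
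\end{cor}

Theorem~\ref{thm:class}, applied to $(\{n\},\{n\})$, to $(\{p\},\{q\})$ with $p,q$ nonlinear, and to $(\{n,2n\},\{n^2\})$, gives the following.

\begin{cor}
Conjectures 1, 2 and 3 of \cite{HSY} are true.
\end{cor}

Condition (N) cannot be weakened. Since (D) is vacuous for $d=1$, the hypothesis of Theorem~\ref{thm:main} is therefore optimal for a single iterate $T_1^{p_1(n)}\cdots T_k^{p_k(n)}$.

\begin{cor}\label{cor:sharp}
If $\A$ fails {\rm(N)}, then there are a minimal $\Z^k$-action and a minimal homeomorphism $S$ on the Cantor set such that no $x$ and no sequence $|n_j|\to\infty$ satisfy $S^{n_j}x\to x$ and $T^{g(n_j)}x\to x$ for all $g\in\A$.
\end{cor}

\begin{proof}
Suppose $\phi(g(n))=an$ with $g\in\A$ and $a\ne0$. We may assume $\phi$ is onto. Take a counterexample $S_1,S_2$ for $(\{an\},\{n\})$, and put $T^v=S_1^{\phi(v)}$ and $S=S_2$.
\end{proof}

The proof in \cite{HSY} rests on the saturation theorems for one minimal homeomorphism \cite{GHSWY,Qiu,HSYp}. These have since been refined \cite{GKLMRR,Kou} and extended to product systems \cite{WY}. For commuting homeomorphisms, \'Alvarez \cite{Al} showed that rational Kronecker factors are characteristic when each $T_i$ is transitive and the polynomials have distinct degrees. He also treated further families under degree conditions. We need to dispense with both transitivity and degree conditions, and we do so in Theorem~\ref{thm:sat}.

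\subsection{Ideas of the proofs}\
\medskip

Suppose first that $T$ is minimal and weakly mixing. For generic $x$ the set $\{n:T^{n^2}x\in U\}$ is then thick \cite{HSY19}, so it meets the syndetic set of return times of $z$.

In general we attach to each subgroup $H\le\Z^k$ a topology $\tau_H$ on $X$, coarser than the given one. Let $U^\perp$ be the largest $\tau_H$-open set missing $U$. The set $U\cup U^\perp$ behaves like an open set of a weakly mixing system, and $U^{\perp\perp}$ behaves like an open set of a nilsystem. The first gives a thick set of times, the second gives a Nil-Bohr$_0$ set, and the two open sets intersect inside $U$.

The counterexamples are of two kinds. For two linear iterates we build a minimal system from linear codes over $\Z/3\Z$. It has a homeomorphism that fixes the zeroth symbol of each point and changes every other symbol. In the remaining cases we build systems with dense sets of points that return only finitely often, and match two such systems by a back-and-forth argument.

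\subsection{A conjecture}\
\medskip

We have not been able to remove (D). For example, Theorem~\ref{thm:main} covers $T_1^{n^2},T_2^{n^2+n}$ and $T_1^{n^2},T_1^{2n^2},T_2^{n^3}$, but not $T_1^{n^2},T_2^{n^2}$.

\begin{conj}
Theorem~\ref{thm:main} holds under {\rm(N)} alone.
\end{conj}

\subsection*{Organization of the paper}
Section~\ref{sec:pre} collects known facts. Section~\ref{sec:dual} studies the topologies $\tau_H$, and Section~\ref{sec:sat} proves the saturation theorem. Theorems~\ref{thm:main} and~\ref{thm:class} are proved in Sections~\ref{sec:main} and~\ref{sec:class}.

\section{Preliminaries}\label{sec:pre}

Here we fix notation and state the results that we take from the literature.

\subsection{Systems}\
\medskip

Fix $G=\Z^k$ and write $[M]=\{1,\dots,M\}$. In Sections~\ref{sec:pre}--\ref{sec:sat}, a \emph{system} is a compact metric space $X$ with a minimal action $(T^v)_{v\in\Gamma}$ of a finitely generated abelian group $\Gamma\supseteq G$. The subgroup $G$ need not act minimally.

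The next lemma goes back to Glasner \cite{Gl} for arithmetic progressions. For the facts on compact semigroups used in this paper, see \cite{HS}.

\begin{lem}\label{lem:pattern}
Let $X$ be a system, let $A$ be a finitely generated abelian group, and let $\phi_i:A\to G$, $i\in I$, be finitely many homomorphisms. Then
$$Q=\overline{\{(T^{\phi_i(a)}x)_{i\in I}:x\in X,\ a\in A\}}$$
is minimal under $\Gamma\times A$, where $(v,a)$ acts as $(T^{v+\phi_i(a)})_{i\in I}$. Thus $Q$ is a system on which $G$ acts diagonally.
\end{lem}

\begin{proof}
Let $u$ be a minimal idempotent of the enveloping semigroup $E(X)$, and let $\mathcal E$ be the closure of the acting group in $E(X)^I$. Then $\bar u=(u,\dots,u)\in\mathcal E$. There is a minimal idempotent $w\in\mathcal E$ with $w\bar u=\bar uw=w$. Each coordinate of $w$ is an idempotent below $u$, so $w=\bar u$. Hence $(ux,\dots,ux)$ is a minimal point, and its orbit is dense in $Q$.
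\end{proof}

\subsection{Polynomials and boxes}\
\medskip

For a polynomial map $q:\Z^m\to G$, let $\spn q\subseteq\Q^k$ be the $\Q$-span of the coefficients of its nonconstant monomials. A homomorphism $\phi:G\to\Z$, extended to $\Q^k$, vanishes on $\spn q$ exactly when $\phi\circ q$ is constant. In particular $\spn q$ is unchanged by translations and nonzero dilations of the variable.

Let $\mathcal P$ be the group of maps $\Z\to\Gamma$ that are sums of a constant and a polynomial map $\Z\to G$. For $q\in\mathcal P$ and open $O\subseteq X$ put
$$[q,O]=\{(x,n)\in X\times\Z:T^{q(n)}x\in O\}.$$
A finite intersection of such sets is a \emph{box}.

\begin{thm}[Bergelson--Leibman \cite{BL}]\label{thm:BL}
A nonempty box contains points $(x,n)$ with $n$ arbitrarily large and positive.
\end{thm}

The usual statement is that $\bigcap_iT^{-p_i(n)}O\neq\emptyset$ for some $n\in\N$, whenever $O$ is nonempty and open and $p_i(0)=0$. If $(x,n_0)\in\bigcap_i[q_i,O_i]$, apply it with $O=\bigcap_iT^{-q_i(n_0)}O_i$ and $p_i(n)=q_i(n_0+Mn)-q_i(n_0)$ for large $M$.

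\subsection{Nilsystems}\
\medskip

A \emph{nilsystem} is an action by translations on a compact quotient of a nilpotent Lie group by a discrete subgroup. Nilsystems are distal \cite{HK}. A subset of $\Z$ is \emph{Nil-Bohr$_0$} if it contains the return times of a point of a $\Z$-nilsystem to one of its neighbourhoods. These sets are closed under finite intersections and include the sets $M\Z$, $M\in\N$.

For an action of $H\cong\Z^r$ on $Y$, let $\mathbf Q^{[s]}(Y)$ be the closure of the set of \emph{cubes} $((\ep\cdot h)y)_{\ep\in\{0,1\}^s}$. Here $y\in Y$, $h\in H^s$ and $\ep\cdot h=\sum_i\ep_ih_i$.

\begin{thm}\label{thm:nil}
Let $H\cong\Z^r$ act minimally on a compact metric space $Y$, and let $y\in Y$. Suppose that $y'=y$ is the only point with $(y',y,\dots,y)\in\mathbf Q^{[s]}(Y)$ for all $s$. Then $\{n:g(n)y\in W\}$ is Nil-Bohr$_0$ for every neighbourhood $W$ of $y$ and every polynomial map $g:\Z\to H$ with $g(0)=0$.
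\end{thm}

This combines three known results. The points $y'$ with $(y',y,\dots,y)\in\mathbf Q^{[s+1]}(Y)$ form the class of $y$ for a closed invariant equivalence relation $\mathbf{RP}^{[s]}$ \cite{SY,GGY}. The quotient $Y/\mathbf{RP}^{[s]}$ is an inverse limit of nilsystems (\cite{HKM,SY} for $r=1$, and \cite{GMV} in general). By compactness, $W$ therefore contains the preimage of a neighbourhood of the image of $y$ in some nilsystem factor. Finally, a polynomial orbit in a nilsystem is a continuous image of an orbit of a $\Z$-nilsystem \cite[Proposition 3.14]{Lei}.

\subsection{Central sets}\
\medskip

A subset of $\N$ is \emph{thick} if it contains arbitrarily long intervals. It is \emph{central} if it belongs to a minimal idempotent of $\beta\N$. Central sets are piecewise syndetic \cite{HS}.

\begin{lem}\label{lem:central}
Let $D$ be Nil-Bohr$_0$, let $\Theta\subseteq\N$ be thick, and let $V$ be a neighbourhood of a minimal point $z$ of $(Z,S)$. Then $\{n\in D\cap\Theta:S^nz\in V\}$ is central.
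\end{lem}

\begin{proof}
The closure of $\Theta$ in $\beta\N$ contains a minimal left ideal $L$. Since $z$ is minimal, $\{p\in L:pz=z\}$ is a nonempty closed subsemigroup, so it contains an idempotent $p$. Idempotents fix every point of a distal system, so $D\in p$. Also $\Theta\in p$ and $\{n:S^nz\in V\}\in p$.
\end{proof}

\section{Dual sets and independence}\label{sec:dual}

In this section we define the topologies $\tau_H$, characterize their dense sets, and describe the return times to their open sets. Throughout, $X$ is a system and $H$ is a subgroup of $G$. Unqualified topological terms refer to the given topology of $X$.

\subsection{Two topologies}\
\medskip

The next definition is modelled on the dual functions of ergodic theory \cite{HK}.

\begin{de}
An \emph{$H$-dual set} is a set
\begin{equation}\label{eq:dual}
\bigcup_{n\in\Z^m}\bigcap_{i=1}^rT^{-q_i(n)}O_i,
\end{equation}
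where the $O_i$ are open and the $q_i:\Z^m\to G$ are polynomial maps with $H\subseteq\spn{q_i}$. It is \emph{linear} if all the $q_i$ are homomorphisms. Let $\tau_H$ be the topology generated by the linear $H$-dual sets, and let $\tilde\tau_H$ be the topology generated by all $H$-dual sets.
\end{de}

Using separate variables, one sees that both generating families are closed under finite intersections. So they are bases. Both topologies are $\Gamma$-invariant and consist of open sets. An open set that is invariant under a subgroup $K\le G$ with $H\subseteq\Q K$ is $\tau_H$-open.

Let $\tau$ be any $\Gamma$-invariant topology consisting of open sets. We write $E^\perp$ for the largest $\tau$-open set disjoint from $E$. The following maximality argument is similar to \cite[Lemma 2.1]{GKLMRR}.

\begin{lem}\label{lem:comp}
If $E$ is $\tau$-open, then $E\cup E^\perp$ is dense in $X$.
\end{lem}

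\begin{proof}
Suppose that $W=X\setminus\overline{E\cup E^\perp}$ is nonempty. Then $X=\bigcup_{\delta\in F}T^\delta W$ for a finite $F\subseteq\Gamma$. Choose $x$ for which $I=\{\delta\in F:x\in T^\delta E\}$ is as large as possible, and choose $\delta_0\in F$ with $x\in T^{\delta_0}W$. Then $\delta_0\notin I$. By maximality, the $\tau$-open set $\bigcap_{\delta\in I}T^\delta E$ misses $T^{\delta_0}E$. Hence $x\in T^{\delta_0}E^\perp$, a contradiction.
\end{proof}

For an open set $U$ put $\widehat U=U^{\perp\perp}$. The definitions, and Lemma~\ref{lem:comp} applied to $U^\perp$, give three properties.
\begin{enumerate}
\item[(H1)] $U\cup U^\perp$ is $\tau$-dense, and $(U\cup U^\perp)\cap\widehat U\subseteq U$.
\item[(H2)] A $\tau$-open set that meets $\widehat U$ also meets $U$.
\item[(H3)] $U\cap\widehat U$ is dense in $U$.
\end{enumerate}

\subsection{Independence}\
\medskip

Let $\bH=(H_1,\dots,H_s)$ be a tuple of subgroups of $G$. For $h=(h_{i,j})\in\prod_iH_i^M$ and $\beta\in[M]^s$ put $h_\beta=\sum_ih_{i,\beta_i}$. We write $H^{(t)}$ for a list of $t$ copies of $H$.

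\begin{de}
An open set $P$ is \emph{$\bH$-independent} if for every $M$ and every map $\delta:[M]^s\to\Gamma$ there are $x\in X$ and $h\in\prod_iH_i^M$ such that
$$T^{h_\beta+\delta(\beta)}x\in P\quad\text{for all }\beta\in[M]^s.$$
\end{de}

This property is preserved when the entries of $\bH$ are permuted or some are deleted. The proof of the next lemma counts cylinder intersections, a standard device in multiparty communication complexity.

\begin{lem}\label{lem:count}
Let $s\ge2$ and let $P$ be $(H_1,\dots,H_s)$-independent. Let $\phi_i:\Z^m\to G$ be homomorphisms with $H_i\subseteq\spn{\phi_i}$, and let $O_1,\dots,O_s$ be open. If $D=\bigcup_a\bigcap_{i=1}^sT^{-\phi_i(a)}O_i$ is nonempty, then $P$ meets $D$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:pattern} there are $(v_l,a_l)\in\Gamma\times\Z^m$, $l\in[L]$, with the following property. For every $(x,a)\in X\times\Z^m$, some $l$ satisfies $T^{v_l+\phi_i(a+a_l)}x\in O_i$ for all $i$. Since $H_i\subseteq\spn{\phi_i}$, there is a finite $\Lambda\subseteq G$ with $H_i\subseteq\phi_i(\Z^m)+\Lambda$ for all $i$.

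Given $x\in X$ and $h\in\prod_iH_i^M$, choose $b_{i,j}\in\Z^m$ with $\lambda_{i,j}:=h_{i,j}+\phi_i(b_{i,j})\in\Lambda$. Put $b_\beta=\sum_ib_{i,\beta_i}$ and
$$C_{l,i}=\{\beta\in[M]^s:T^{v_l+h_\beta+\phi_i(b_\beta+a_l)}x\in O_i\},\qquad C_l=\bigcap_iC_{l,i}.$$
The sets $C_1,\dots,C_L$ cover $[M]^s$. Membership of $\beta$ in $C_{l,i}$ depends on $\beta_i$ only through $\lambda_{i,\beta_i}$. So $C_{l,i}$ is determined by the array $(\lambda_{i,j})$ and a subset of $\Lambda\times[M]^{s-1}$. As $x$ and $h$ vary, the number of covers that arise is at most
$$|\Lambda|^{sM}\,2^{Ls|\Lambda|M^{s-1}}=e^{o(M^s)}.$$

Choose $c:[M]^s\to[L]$ uniformly at random. For a fixed cover, the probability that $\beta\notin C_{c(\beta)}$ for all $\beta$ is at most $(1-1/L)^{M^s}$. Hence, for large $M$, there is one map $c$ such that every cover that arises has some $\beta\in C_{c(\beta)}$.

Apply independence with $\delta(\beta)=v_{c(\beta)}$ to obtain $x$ and $h$. For the associated cover, take $\beta\in C_{c(\beta)}$. Then $T^{h_\beta+v_{c(\beta)}}x\in P\cap D$.
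\end{proof}

For open $O$ define the linear $H$-dual set
$$D_s(O)=\bigcup_{h\in H^s}\ \bigcap_{\ep\in\{0,1\}^s\setminus\{0\}}T^{-\ep\cdot h}O.$$
It contains $O$.

\begin{lem}\label{lem:equiv}
For an open set $P$ the following are equivalent.
\begin{enumerate}
\item $P$ is $\tau_H$-dense.
\item $P$ meets $D_s(O)$ for all $s\ge1$ and all nonempty open $O$.
\item $P$ is $H^{(t)}$-independent for all $t\ge1$.
\end{enumerate}
\end{lem}

\begin{proof}
The implication (1)$\Rightarrow$(2) is clear. The implication (3)$\Rightarrow$(1) is Lemma~\ref{lem:count}, where we repeat a term if \eqref{eq:dual} has only one.

Assume (2). Suppose that a cube $(T^{\ep\cdot h}x)_\ep$ lies in a product $\prod_\ep O_\ep$ of open sets, and put $O=\bigcap_\ep T^{-\ep\cdot h}O_\ep$. For $\delta\in\Gamma$, condition (2) for $T^\delta O$ gives $x'\in T^{-\delta}P$ and $h'\in H^s$ with $T^{\ep\cdot h'}x'\in O$ for all $\ep\ne0$. The cube $(T^{\ep\cdot(h+h')}x')_\ep$ shows that we may replace $O_0$ by $T^{-\delta}P$ and still find a cube in the product. The set of cubes is invariant under reflections of $\{0,1\}^s$, so the same holds at every vertex.

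Starting from $O_\ep=X$, we can therefore prescribe an arbitrary translate of $P$ at each vertex. For $s=tM$ the sums $h_\beta$, $\beta\in[M]^t$, correspond to distinct vertices. This gives (3).
\end{proof}

\subsection{Return times to $\tau_H$-open sets}\

\begin{prop}\label{prop:nil}
There is a residual set of points $x\in X$ with the following property. For every $\tau_H$-open $E\ni x$ and every polynomial map $g:\Z\to H$ with $g(0)=0$, the set $\{n:T^{g(n)}x\in E\}$ is Nil-Bohr$_0$.
\end{prop}

\begin{proof}
In this proof $E$ and $E'$ denote $\tau_H$-open sets, and $\perp$ refers to $\tau_H$. Put $N_H(x,E)=\{h\in H:T^hx\in E\}$, and similarly for other sets. By Lemma~\ref{lem:comp},
\begin{equation}\label{eq:star}
\text{if $E'$ meets every nonempty $\tau_H$-open subset of $E$, then $E\subseteq\overline{E'}$.}
\end{equation}
Write $E'\prec E$ if $E'\subseteq E$ and $D_s(E')\subseteq\overline E$ for some $s$.

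\medskip
\noindent{\bf Step 1.} {\em Every nonempty $E$ has a nonempty $E'\prec E$.}

The open set $X\setminus\overline E$ is not $\tau_H$-dense. By Lemma~\ref{lem:equiv}, $D_s(O)\subseteq\overline E$ for some $s$ and some nonempty open $O$. Suppose that a cube has its vertex $0$ outside $\overline E$ and all other vertices in $\widehat O$. When all vertices but one are confined to open sets, the possible positions of the remaining vertex form a linear $H$-dual set. So by (H2) we can move the nonzero vertices into $O$ one at a time, which is a contradiction. Thus $\widehat O\subseteq D_s(\widehat O)\subseteq\overline E$. By (H3), $\widehat O$ is nonempty, and we take $E'=\widehat O\cap E$.

\medskip
\noindent{\bf Step 2.} {\em Let $\operatorname{Syn}(E)$ be the interior of the set of $x$ for which $N_H(x,\overline E)$ is syndetic in $H$. If $E\neq\emptyset$, then $\operatorname{Syn}(E)$ is a $\tau_H$-open set that meets $E$.}

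Take a nonempty $E'\prec E$ and a minimal idempotent $u$ of the enveloping semigroup of $(X,H)$. We first note that $uw\in E'$ implies $w\in D_s(E')$ for every $s$. Indeed, since $u(uw)=uw$, there is $h_1\in H$ with $T^{h_1}w\in E'$ and $T^{h_1}uw\in E'$. Now repeat with $E'\cap T^{-h_1}E'$ in place of $E'$.

Given $x\in X$, choose $\delta\in\Gamma$ with $T^\delta ux\in E'$. This point is minimal for $H$, so $uT^{h+\delta}x\in E'$ for a syndetic set of $h\in H$. For these $h$ we get $T^{h+\delta}x\in\overline E$. Hence $X$ is covered by the countably many closed sets
$$\{x:N_H(T^\delta x,\overline E)+F=H\},\qquad\delta\in\Gamma,\quad F\subseteq H\text{ finite}.$$
By Baire's theorem $\operatorname{Syn}(E)\ne\emptyset$. This set is open and $H$-invariant. So it is $\tau_H$-open, and it meets $\overline E$ and therefore $E$.

\medskip
\noindent{\bf Step 3.} {\em Conclusion.}

Taking the sets $O_i$ in \eqref{eq:dual} from a countable invariant base of $X$, we obtain a countable $\Gamma$-invariant base $\cB$ of $\tau_H$. By Lemma~\ref{lem:comp}, \eqref{eq:star} and Steps 1 and 2, a residual set of points $x$ has the following properties for all $E\in\cB$:
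\begin{enumerate}
\item[(a)] $x\in E\cup E^\perp$;
\item[(b)] if $x\in E$, then $x\in\operatorname{Syn}(E)$, and $x\in E'\prec E$ for some $E'\in\cB$.
\end{enumerate}
Fix such an $x$. By (a) and the invariance of $\cB$, we have $N_H(x,\overline E)=N_H(x,E)$ for $E\in\cB$.

Let $H$ act on $\{0,1\}^{\cB}$ by permuting coordinates, so that $y=(1_E(x))_{E\in\cB}$ satisfies $hy=(1_E(T^hx))_{E\in\cB}$. Let $W$ be a cylinder neighbourhood of $y$. By (a) there is $E\in\cB$ with $x\in E$ and $N_H(x,E)\subseteq N_H(y,W)$. By (b) these sets are syndetic. Hence $Y=\overline{Hy}$ is minimal.

Suppose that $(y',y,\dots,y)\in\mathbf Q^{[s]}(Y)$ for all $s$. With $W$ and $E$ as above, take $E'\in\cB$ and $s$ such that $x\in E'$ and $D_s(E')\subseteq\overline E$. Approximate $(y',y,\dots,y)$ by cubes $((h_0+\ep\cdot h)y)_\ep$. For close approximations, $T^{h_0+\ep\cdot h}x\in E'$ for all $\ep\ne0$. Then $T^{h_0}x\in\overline E$, so $h_0y\in W$. As $W$ is closed, $y'\in W$. Since $W$ was arbitrary, $y'=y$.

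Now apply Theorem~\ref{thm:nil} to the neighbourhoods $\{w\in Y:w_E=1\}$, where $x\in E\in\cB$.
\end{proof}

\section{A saturation theorem for commuting homeomorphisms}\label{sec:sat}

In this section we show that polynomial patterns impose no more constraints on a point than linear patterns do.

\begin{thm}\label{thm:sat}
Let $X$ be a system and $H\le G$. Every $\tau_H$-dense open set is $\tilde\tau_H$-dense.
\end{thm}

\subsection{PET induction modulo a subgroup}\
\medskip

Fix $K\le G$. For $q\in\mathcal P$, let $\deg_Kq$ be the largest $i\ge1$ for which the coefficient of $n^i$ is not in $\Q K$, and let $\deg_Kq=0$ if there is none. A finite set $\cS\subseteq\mathcal P$ is \emph{$K$-distinct} if $\deg_K(u-u')\ge1$ for all distinct $u,u'\in\cS$. Put $[\cS,P]=\bigcap_{u\in\cS}[u,P]$.

The next lemma adapts the PET induction and colour focusing of \cite{BL}; compare \cite{HSY19,Qiu}.

\begin{lem}\label{lem:pet}
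Let $\cS$ be $K$-distinct, and let $\cC\subseteq\mathcal P$ be finite with $\deg_K(u-c)\ge2$ for all $u\in\cS$ and $c\in\cC$. Let $P$ be open, and suppose that a nonempty box $B=\bigcap_{c\in\cC}[c,O_c]$ is disjoint from $[\cS,P]$. Then $[\cS^*,P]=\emptyset$ for some $K$-distinct $\cS^*$.

If moreover $\deg_K<e$ on $\cS$ and $\deg_K\le e$ on $\cC$, then we can take $\deg_K<e$ on $\cS^*$.
\end{lem}

\begin{proof}
If $\cC=\emptyset$, then $B=X\times\Z$ and we take $\cS^*=\cS$. Otherwise fix $v\in\cC$. The \emph{weight} of $(\cC,v)$ is the sequence $(w_i)_{i\ge1}$, where $w_i$ is the number of distinct leading coefficients of those $c-v$, $c\in\cC$, that have ordinary degree $i$. We compare weights at the largest index where they differ. This is a well-ordering, and we induct on it.

Since $[v+\delta,O]=[v,T^{-\delta}O]$, we may assume that $c-v$ is nonconstant for all $c\ne v$. Write $B=[v,O_v]\cap B^-$, where $B^-$ collects the other conditions. Choose $n_0$ such that $B$ meets $X\times\{n_0\}$. Replace $O_v$ by the nonempty open set $\bigcap_{c\in\cC}T^{v(n_0)-c(n_0)}O_c$. Then
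\begin{equation}\label{eq:centre}
[v,O_v]\cap(X\times\{n_0\})\subseteq B^-.
\end{equation}

For $j\in\Z$ and $\delta\in\Gamma$ define $\gamma=\gamma_{j,\delta}$ on $X\times\Z$ by
$$\gamma(x,n)=(T^{v(n)-v(n+j)+\delta}x,\ n+j).$$
Then $\gamma^{-1}[q,O]=[q^\gamma,O]$, where
\begin{equation}\label{eq:move}
q^\gamma(n)=v(n)+(q-v)(n+j)+\delta.
\end{equation}

For $u\in\cS$ and $q\in\cS\cup\cC$, consider the polynomial
\begin{equation}\label{eq:diff}
n\mapsto(u-v)(n+t)-(q-v)(n).
\end{equation}
Since $\deg_K(u-v)\ge2$, it has $\deg_K=0$ for at most one $t$. If $q\in\cC$, it has $\deg_K\ge2$ at $t=0$, and hence for all but finitely many $t$, because its coefficients are polynomials in $t$. Choose $J\ge1$ larger than the absolute values of all these exceptional $t$.

Take a finite $F\subseteq\Gamma$ with $X=\bigcup_{\delta\in F}T^{-\delta}O_v$. Choose a longest list $\gamma_l=\gamma_{j_l,\delta_l}$, $l\in[L]$, such that the $\delta_l$ are distinct elements of $F$, the $j_l$ are at mutual distance at least $J$, and
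$$B'=\bigcap_l\gamma_l^{-1}B^-\ne\emptyset.$$
The empty list is allowed, and $L\le|F|$.

We claim that $B'\subseteq\bigcup_l[v+\delta_l,O_v]$. If not, the box $B'\cap[v+\delta,O_v]$ is nonempty for some $\delta\in F$ outside the list. By Theorem~\ref{thm:BL} it contains a point $(x,n)$ for which $j=n_0-n$ is at distance at least $J$ from every $j_l$. The point $\gamma_{j,\delta}(x,n)$ lies in $[v,O_v]$ and has second coordinate $n_0$. By \eqref{eq:centre} it lies in $B^-$. So the list can be extended, and this contradiction proves the claim.

It follows that $B'\subseteq\bigcup_l\gamma_l^{-1}B$. Put
$$\cS'=\{u^{\gamma_l}:u\in\cS,\ l\in[L]\},\qquad\cC'=\{c^{\gamma_l}:c\in\cC\setminus\{v\},\ l\in[L]\}.$$
Then $B'$ is a nonempty box with polynomials $\cC'$, and it is disjoint from $\bigcap_l\gamma_l^{-1}[\cS,P]=[\cS',P]$. Up to a translation of $n$ and an additive constant, $u^{\gamma_l}-q^{\gamma_{l'}}$ is \eqref{eq:diff} with $t=j_l-j_{l'}$. Hence $\cS'$ and $\cC'$ satisfy the hypotheses of the lemma. The bounds involving $e$ also persist, since $\deg_Kv\le e$ implies $\deg_K(v(n)-v(n+j))<e$.

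If $\cC'=\emptyset$ we are done. Otherwise choose $v'\in\cC'$ with $i=\deg(v'-v)$ minimal. By \eqref{eq:move}, $c^{\gamma_l}-v$ has the same leading term as $c-v$. Therefore the weight of $(\cC',v')$ agrees with that of $(\cC,v)$ above the index $i$ and is smaller by one at $i$. The induction hypothesis applies.
\end{proof}

\begin{lem}\label{lem:free}
Let $P$ be a nonempty $K$-invariant open set that is $(\Z b_1,\dots,\Z b_s)$-independent for all $s$ and all $b_1,\dots,b_s\in G\setminus\Q K$. Then $[\cS,P]\ne\emptyset$ for every $K$-distinct $\cS$.
\end{lem}

\begin{proof}
We induct on $e=\max_{u,u'\in\cS}\deg_K(u-u')$, and for fixed $e$ on $|\cS|$. The case $|\cS|\le1$ is trivial. Subtracting one member of $\cS$ from all members, we may assume that $0\in\cS$.

Let $e=1$. By induction $[\cS\setminus\{0\},P]$ contains a point $(x,n_0)$. For a sufficiently divisible $M$ and all nonzero $u\in\cS$,
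$$u(n_0+Mn)\in u(n_0)+nb_u+K\qquad(n\in\Z),$$
with $b_u\in G\setminus\Q K$. The set $\bigcup_n\bigcap_{u\ne0}T^{-nb_u}T^{-u(n_0)}P$ contains $x$. By Lemma~\ref{lem:count}, with a term repeated if necessary, it meets $P$. Since $P$ is $K$-invariant, $[\cS,P]\neq\emptyset$.

Let $e\ge2$. Put $\cS_0=\{u\in\cS:\deg_Ku<e\}$ and $\cC=\cS\setminus\cS_0$. By induction the box $[\cC,P]$ is nonempty. If it missed $[\cS_0,P]$, Lemma~\ref{lem:pet} would give a $K$-distinct $\cS^*$ with $\deg_K<e$ and $[\cS^*,P]=\emptyset$. This contradicts the induction hypothesis.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sat}}\
\medskip

Lemma~\ref{lem:free} needs independence in directions that may lie outside $H$. We obtain these directions one at a time by passing to invariant sets in a cube system. This step is inspired by the seminorm smoothing of Frantzikinakis and Kuca \cite{FK}.

\medskip
\noindent{\bf Claim.} {\em Let $K\le G$. In any system, a set $P$ that is $K$-invariant, $\tilde\tau_H$-open and $\tau_H$-dense is dense.}

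\begin{proof}[Proof of the Claim]
We use downward induction on $\dim\Q K$, for all systems at once. If $H\subseteq\Q K$, then $X\setminus\overline P$ is $\tau_H$-open and hence empty. Assume now that $H\not\subseteq\Q K$.

\medskip
\noindent{\bf Step 1.} {\em $P$ is $(\Z b_1,\dots,\Z b_s,H^{(t)})$-independent for all $s\ge0$, $t\ge1$ and $b_i\in G\setminus\Q K$.}

We induct on $s$. The case $s=0$ is Lemma~\ref{lem:equiv}. For $s\ge1$, let $\bH=(\Z b_1,\dots,\Z b_{s-1},H^{(t)})$, let $r$ be its length, and fix $M$. By Lemma~\ref{lem:pattern}, the closure $Q$ of the set of points $(T^{h_\beta}x)_{\beta\in[M]^r}$ is a system on which $G$ acts diagonally. For $\delta:[M]^r\to\Gamma$ put
$$P_\delta=\{\xi\in Q:T^{\delta(\beta)}\xi_\beta\in P\text{ for all }\beta\}.$$
The coordinate maps $Q\to X$ commute with $G$, so they pull back $H$-dual sets to $H$-dual sets. Thus $P_\delta$ is $K$-invariant and $\tilde\tau_H$-open in $Q$.

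Every translate of $P_\delta$ by the group acting on $Q$ has the form $P_{\delta'}$. By the induction on $s$, the set $P$ is $(\bH,H^{(t')})$-independent for all $t'$. Hence $P_\delta$ is $H^{(t')}$-independent in $Q$ for all $t'$. By Lemma~\ref{lem:equiv} it is $\tau_H$-dense in $Q$.

The Claim for $K+\Z b_s$ now shows that the open set $\bigcup_nT^{-nb_s}P_\delta$ is dense in $Q$. Given $\delta_1,\dots,\delta_M$, the $M$ corresponding sets therefore have a common point of the form $(T^{h_\beta}x)_\beta$. So there are integers $n_1,\dots,n_M$ with
$$T^{h_\beta+n_jb_s+\delta_j(\beta)}x\in P\qquad(\beta\in[M]^r,\ j\in[M]).$$
This is $(\bH,\Z b_s)$-independence.

\medskip
\noindent{\bf Step 2.} {\em $P$ is dense.}

Suppose not. By Lemma~\ref{lem:comp} for $\tilde\tau_H$, the set $P$ misses a nonempty $H$-dual set \eqref{eq:dual}. Choose $a\in\Z^m$ with $\bigcap_iT^{-q_i(a)}O_i\ne\emptyset$. Take an integer $\kappa\ge2$ exceeding the degrees of all $q_i$, and put
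$$c_i(n)=q_i\big(a+(n^\kappa,n^{\kappa^2},\dots,n^{\kappa^m})\big).$$
Distinct nonconstant monomials of $q_i(a+\cdot)$ become distinct powers of $n$, each with exponent at least $2$. Since $\spn{q_i}\supseteq H$ is not contained in $\Q K$, we get $\deg_Kc_i\ge2$.

The box $\bigcap_i[c_i,O_i]$ is nonempty and misses $[0,P]$. Lemma~\ref{lem:pet} with $\cS=\{0\}$ gives a $K$-distinct $\cS^*$ with $[\cS^*,P]=\emptyset$. This contradicts Step 1 and Lemma~\ref{lem:free}.
\end{proof}

To finish, let $U$ be open and $\tau_H$-dense, and form $U^\perp$ and $\widehat U$ with respect to $\tilde\tau_H$. By (H3), $\widehat U$ is $\tau_H$-dense. By the Claim with $K=\{0\}$ it is dense. Hence $U^\perp=\emptyset$, which proves Theorem~\ref{thm:sat}. \qed

\begin{cor}\label{cor:sat}
Let $q_0=0,q_1,\dots,q_r:\Z\to G$ be polynomial maps. For $1\le i\le r$, let $H_i\le G$ satisfy $H_i\subseteq\spn{q_j-q_i}$ for all $j\ne i$, and let $P_i$ be open and $\tau_{H_i}$-dense. Then $\bigcup_{n\in\N}\bigcap_{i=1}^rT^{-q_i(n)}P_i$ is dense.
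\end{cor}

\begin{proof}
Let $P_0$ be any nonempty open set. If $\bigcap_{j<i}[q_j,P_j]\ne\emptyset$, then $\bigcup_n\bigcap_{j<i}T^{q_i(n)-q_j(n)}P_j$ is a nonempty $H_i$-dual set. It meets $P_i$ by Theorem~\ref{thm:sat}, so $\bigcap_{j\le i}[q_j,P_j]\ne\emptyset$. By induction $\bigcap_{j\le r}[q_j,P_j]\neq\emptyset$. By Theorem~\ref{thm:BL} this box contains a point with $n\in\N$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Part (2) follows from part (1) and Lemma~\ref{lem:central}. There are countably many families $\A$, and $X$ has a countable base. So it suffices to fix $\A$ and an open set $U$, and to prove (1) for a residual set of $x\in U$. We discard the zero map from $\A$ and put $H_i=G\cap\spn{g_i}$. Note that $g_i$ takes values in $H_i$.

\medskip
\noindent{\bf Step 1.} {\em There is $M\in\N$ such that $H_i\subseteq\spn{g_i(\cdot+t)-g_j}$ whenever $t\in M\Z$ and $(i,t)\ne(j,0)$.}

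Let $i=j$ and $t\ne0$. If a homomorphism $\phi$ vanishes on $\spn{g_i(\cdot+t)-g_i}$, then $\phi\circ g_i$ has degree at most $1$. By (N) it is zero, so $\phi$ vanishes on $H_i$. This gives the inclusion.

Let $i\ne j$. The space $\spn{g_i(\cdot+t)-g_j}$ is contained in $\spn{g_i}+\spn{g_j}$, and by (D) the two are equal for $t=0$. The first space is spanned by vectors that depend polynomially on $t$. So equality holds for all but finitely many $t$, and any large $M$ will do.

\medskip
\noindent{\bf Step 2.} {\em The thick set.}

Let $U_i^\perp$ and $\widehat U_i$ be formed from $U$ with respect to $\tau_{H_i}$. By (H1), $P_i=U\cup U_i^\perp$ is $\tau_{H_i}$-dense. By Step 1, Corollary~\ref{cor:sat} applies for each $L$ to the polynomials $g_i(M(n+l))$, $1\le i\le d$, $0\le l\le L$, with the groups $H_i$ and the sets $P_i$. Intersecting the resulting dense open sets over $L$, we find that
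$$\Theta_0=\{n\in\N:T^{g_i(Mn)}x\in P_i\text{ for all }i\}$$
is thick for a residual set of $x$. Then $\Theta=M\Theta_0+\{0,\dots,M-1\}$ is thick too.

\medskip
\noindent{\bf Step 3.} {\em The Nil-Bohr$_0$ set.}

By (H3), a residual set of $x\in U$ lies in every $\widehat U_i$. By Proposition~\ref{prop:nil}, the set
$$D=\{n\in M\Z:T^{g_i(n)}x\in\widehat U_i\text{ for all }i\}$$
is therefore Nil-Bohr$_0$ for a residual set of $x\in U$. If $n\in D\cap\Theta$, then $n\in M\Theta_0$, so $T^{g_i(n)}x\in P_i\cap\widehat U_i\subseteq U$ for all $i$. Hence $D\cap\Theta\subseteq N_\A(x,U)$. \qed

\section{Proof of Theorem~\ref{thm:class}}\label{sec:class}

In this section we construct the counterexamples and then assemble the classification. The shift is denoted by $\sigma$.

\subsection{Two standard constructions}\label{sub:std}\
\medskip

Call a concatenation $w_1\cdots w_m$ of words from a set $\cW$ \emph{complete} if every ordered pair of words from $\cW$ equals some $(w_i,w_{i+1})$. Let $\cW_0=\Sigma$ be a finite alphabet with at least two letters. Suppose that $\cW_t$ is a nonempty set of words of a common length $\ell_t$, and that every word of $\cW_{t+1}$ is a complete concatenation of words of $\cW_t$.

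Put $\Omega=\varprojlim\Z/\ell_t\Z$. The \emph{$t$-blocks} of $\omega\in\Omega$ are the intervals $[a,a+\ell_t)$ with $\omega+a\equiv0\pmod{\ell_t}$. The associated \emph{block system} is
$$X=\{(\omega,x)\in\Omega\times\Sigma^\Z:x|_I\in\cW_t\text{ for all }t\text{ and all $t$-blocks $I$ of }\omega\},$$
with $T(\omega,x)=(\omega+1,\sigma x)$. A base of open sets is obtained by prescribing the location of two adjacent $t$-blocks and the words on them. By completeness, every orbit enters each such set. So $T$ is a minimal homeomorphism of a Cantor set.

We also use the following fact: for every minimal $(X,T)$ there is a minimal Cantor system $(C,\sigma)$ such that $T\times\sigma$ is minimal. Choose an irrational $\alpha$ such that no $e^{2\pi im\alpha}$, $m\ne0$, is among the countably many continuous eigenvalues of $T$. The product of $T$ with the rotation by $\alpha$ is then minimal. Let $C$ be the Sturmian extension of this rotation. A minimal subset of $X\times C$ maps onto $X\times\mathbb R/\Z$. So it contains all singleton fibres, and these are dense.

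\subsection{Two linear iterates}\

\begin{prop}\label{prop:linear}
For all nonzero integers $a,b$ there are two minimal homeomorphisms of the Cantor set with no jointly recurrent point for $(\{an\},\{bn\})$.
\end{prop}

\begin{proof}
\noindent{\bf Step 1.} {\em The system.}

Let $\cG_0=\cW_0=\Sigma=\Z/3\Z$. Suppose that $\cW_t$ is a coset of a subgroup $\cG_t\le\Sigma^{\ell_t}$. Take $m=m_t\ge2$ and $\ell_{t+1}=m^2\ell_t$. Label the subblock in position $im+j$ by $(i,j)$, where $0\le i,j<m$. Put
$$\cG_{t+1}=\{(f_i+f'_j)_{i,j}:f_i,f'_j\in\cG_t\},\qquad\cW_{t+1}=(w_{i,j})_{i,j}+\cG_{t+1},$$
where the $w_{i,j}\in\cW_t$ are chosen independently and uniformly. Adding a fixed element of $\cG_{t+1}$ does not change the distribution of $(w_{i,j})$. So the probability that some word of $\cW_{t+1}$ is not complete is at most
$$|\cG_t|^{2m+2}\big(1-|\cG_t|^{-2}\big)^{\lfloor m^2/2\rfloor}.$$
This is less than $1$ for large $m$. Fix a choice for which all words are complete, and let $(X,T)$ be the block system.

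\medskip
\noindent{\bf Step 2.} {\em A homeomorphism that changes every symbol except the zeroth.}

Expand $\omega=\sum_t(i_tm_t+j_t)\ell_t$ with $0\le i_t,j_t<m_t$. Let $A_\omega$ be the set of $n\in\Z$ for which $\omega+n$ has the same digits $i_t$ as $\omega$ for all $t$. Define $B_\omega$ in the same way using the digits $j_t$. Then $A_\omega\cap B_\omega=\{0\}$.

By induction, $\cG_t$ contains the constant words. It also contains the indicator of the positions with any prescribed $i_0,\dots,i_{t-1}$, and likewise for prescribed $j_0,\dots,j_{t-1}$. The restriction of $1_{A_\omega}$ or $1_{B_\omega}$ to a $t$-block of $\omega$ is either zero or such an indicator. Hence
$$h(\omega,x)=(\omega,\ x+1+1_{A_\omega}+1_{B_\omega})$$
maps $X$ to $X$, and $h^3$ is the identity.

To check continuity, fix $n$ and take $t$ with $\ell_t>|n|$. If $0$ and $n$ lie in the same $(t+1)$-block of $\omega$, adding $n$ changes no digit of index above $t$. Otherwise it changes $(i_t,j_t)$ from $(m_t-1,m_t-1)$ to $(0,0)$ or conversely, so $n\notin A_\omega\cup B_\omega$. Thus $1_{A_\omega}(n)$ and $1_{B_\omega}(n)$ depend only on $\omega$ modulo $\ell_{t+1}$. So $h$ is a homeomorphism.

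\medskip
\noindent{\bf Step 3.} {\em Conclusion.}

Put $S=h^{-1}Th$, which is minimal. Let $\xi=(\omega,x)$ and $h\xi=(\omega,x')$. Then $x'_n=x_n$ exactly when $n=0$. If $T^n\xi$ and $S^n\xi$ are both close enough to $\xi$, then $x_n=x_0=x'_0=x'_n$, so $n=0$. This settles the case $a=b=1$.

In general we may assume $a,b>0$, by passing to inverses. Choose $(C,\sigma)$ with $T\times\sigma$ minimal. Its conjugate $S\times\sigma$ is also minimal. Let $T'$ and $S'$ be the towers of constant heights $a$ and $b$ over these two maps. Identify the Cantor sets $C\times[a]$ and $C\times[b]$, so that $T'$ and $S'$ act minimally on one space. The projection to $X$ sends $T'^a$ to $T$ and $S'^b$ to $S$. Hence there is no jointly recurrent point.
\end{proof}

\subsection{Avoidable families}\

\begin{de}
A finite set $\A$ of integral polynomials is \emph{avoidable} if there are a minimal Cantor system $(X,T)$ and a continuous map $\chi$ from $X$ to a finite set such that
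$$R(x)=\{n\in\Z:\chi(T^{p(n)}x)=\chi(x)\text{ for all }p\in\A\}$$
is finite for a dense set of $x$.
\end{de}

It suffices that these points be dense in one nonempty open set $O$. Indeed, choose $L$ with $X=\bigcup_{i=0}^LT^{-i}O$ and replace $\chi$ by $(\chi\circ T^i)_{0\le i\le L}$. This replaces $R(x)$ by $\bigcap_iR(T^ix)$.

\begin{lem}\label{lem:match}
If $\A$ and $\A'$ are avoidable, then there are two minimal homeomorphisms of the Cantor set with no jointly recurrent point for $(\A,\A')$.
\end{lem}

\begin{proof}
Let $(X,T)$ and $(Y,S)$ be the two systems, with return sets $R(x)$ and $R'(y)$. After taking minimal products with Cantor systems as in Subsection~\ref{sub:std}, we may assume that every point is a limit of other points with the same return set.

Choose $x_*$ and $y_*$ with finite return sets, and put $F=R(x_*)\cup R'(y_*)$. Call a pair of clopen sets $A\subseteq X$, $B\subseteq Y$ \emph{good} if there are $a\in A$ and $b\in B$ with finite return sets such that
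$$R(a)\cap R'(y)\subseteq F\quad\text{and}\quad R(x)\cap R'(b)\subseteq F\qquad(x\in A,\ y\in B).$$
The pair $(X,Y)$ is good.

Let $(A,B)$ be good. Partition $A$ into nonempty clopen sets $A_0,\dots,A_r$ with $a\in A_0$. For $i\ge1$ choose $a_i\in A_i$ with $R(a_i)$ finite, and choose distinct $b_i\in B\setminus\{b\}$ with $R'(b_i)=R'(b)$. Then $R(a_i)\cap R'(b_i)\subseteq F$. Each set $\{y:n\in R'(y)\}$ is clopen and $R(a_i)$ is finite. So there are disjoint clopen neighbourhoods $B_i\subseteq B\setminus\{b\}$ of the $b_i$ on which $R(a_i)\cap R'(y)\subseteq F$. With $B_0=B\setminus\bigcup_{i\ge1}B_i$, all the pairs $(A_i,B_i)$ are good.

Apply this refinement alternately on the two sides. We obtain nested partitions of $X$ and of $Y$, matched in good pairs, with diameters tending to $0$. They define a homeomorphism $h:X\to Y$. Let $n\in R(x)\cap R'(hx)$. For a small enough matched pair with $x\in A$ and $hx\in B$ we have $n\in R(a)$, and so $n\in F$. Therefore $T$ and $h^{-1}Sh$ have no jointly recurrent point.
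\end{proof}

The next construction is an interpolation argument of the kind used by Pavlov \cite{Pav}.

\begin{lem}\label{lem:nonlinear}
If $p$ is a nonlinear integral polynomial, then $\{p\}$ is avoidable.
\end{lem}

\begin{proof}
The set $E=p(\Z)$ has upper Banach density zero. Let $\cW_0=\{0,1\}$, and let $\cW_{t+1}$ consist of all complete concatenations of $m_t$ words of $\cW_t$. We choose $m_t$ so large that, in every interval of length $m_t\ell_t$, some $2|\cW_t|^2$ consecutive subblocks after the second are disjoint from $E$. These subblocks can be used to make a concatenation complete.

By induction, for each $c\in\{0,1\}$, every interval $I$ of length $\ell_t$ carries a word of $\cW_t$ that equals $c$ on $E\cap I$. For the same reason, any word of $\cW_t$ placed on $I$ is the second subblock of a word of $\cW_{t+1}$ that equals $c$ at its positions in $E\setminus I$.

Start with any word of $\cW_t$ on an interval $I\ni0$, and let $c$ differ from its symbol at $0$. Repeated extension gives a point $(\omega,x)$ of the block system with $x_n\ne x_0$ for all $n\in E\setminus I$. These points are dense, since any two adjacent blocks occur inside a word of the next level. Take $\chi(\omega,x)=x_0$.
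\end{proof}

\begin{lem}\label{lem:twolinear}
If $a,b$ are distinct nonzero integers, then $\{an,bn\}$ is avoidable.
\end{lem}

\begin{proof}
We construct a subshift $Y\subseteq\{0,1\}^\Z$, in which both symbols occur, such that
\begin{enumerate}
\item[(i)] pairs that differ in finitely many coordinates are dense in $Y^2$;
\item[(ii)] $T=\sigma^b\times\sigma^a$ is minimal on $Y^2$.
\end{enumerate}
This is enough. By (i) the set $Y$ is infinite, so $Y^2$ is a Cantor set. Let $\chi(x,y)=(x_0,y_0)$. If $n\in R(x,y)$, then $x_{abn}=x_0$ and $y_{abn}=y_0$. So by (i), $R(x,y)$ is finite on a dense subset of the open set $\{x_0\ne y_0\}$.

We define finite sets $\cV_t$ of words whose lengths have greatest common divisor $1$, starting from $\cV_0=\{0,1\}$. Let $Y_t$ be the subshift of all bi-infinite concatenations of words of $\cV_t$. Every large integer is the length of a finite concatenation. Hence we can choose concatenations $z_1,z_2,z_3$ of distinct prime lengths exceeding $|a|$ and $|b|$, each containing every word of $Y_t$ of length $2t+1$. By padding, we can also choose $L\ge2\max_{w\in\cV_t}|w|$ such that:
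\begin{itemize}
\item two consecutive integers at most $L$ are lengths of concatenations;
\item any two words of $Y_t$ of length $2t+1$ occur at the same position in two concatenations of equal length at most $L$.
\end{itemize}
Let $N$ be a large multiple of $|z_1||z_2||z_3|$. Let $u_t$ consist of three \emph{runs} $z_1\cdots z_1$, $z_2\cdots z_2$ and $z_3\cdots z_3$, each of length $N$. Put
$$\cV_{t+1}=\{u_tv:v\text{ is a concatenation of words of }\cV_t,\ |v|\le L\},\qquad Y=\bigcap_tY_t.$$

For (i), any two words of $Y$ of length $2t+1$ occur at the same position in two words $w,w'\in\cV_{t+1}$ of equal length. For $e\in\cV_{t+1}$, the words $u_{t+1}we$ and $u_{t+1}w'e$ belong to $\cV_{t+2}$. Continuing in this way, we obtain two points of $Y$ that agree outside $w$ and $w'$.

For (ii), let $x,y\in Y_{t+1}$. Below, $O(1)$ depends only on $a$, $b$ and $L$. On the window $|m|\le4(|a|+|b|)N$, the runs of $x$ lie within $O(1)$ of a $3N$-periodic arrangement, and so do the runs of $y$. Divide $\mathbb R/3\Z$ into three unit arcs. Then there are phases $\theta,\theta'$ such that, up to $O(1)$ positions at the ends of the runs, the arc containing $\theta+bn/N$ gives the run of $x$ at position $bn$. Likewise the arc containing $\theta'+an/N$ gives the run of $y$ at position $an$.

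Since $a\ne b$, the points $\theta+b\rho$ and $\theta'+a\rho$ are at distance greater than $1$ for all $\rho$ in some open subinterval of $[-3,3]$ of length $1/|a-b|$. On a further subinterval, of length at least some $c=c(a,b)>0$, neither point meets the end of an arc. So for $cN-O(1)$ consecutive integers $n$, the position $bn$ stays in one $z_i$-run of $x$ and the position $an$ stays in one $z_j$-run of $y$, with $i\ne j$.

If $N$ is large, the Chinese remainder theorem shows that $(bn,an)$ takes every pair of residues modulo $|z_i|$ and $|z_j|$ well inside these runs. Hence the $T$-orbit of $(x,y)$ shows every pair of words of $Y_t$ of length $2t+1$ at the origin. This holds for all $t$, so every orbit in $Y^2$ is dense.
\end{proof}

\subsection{End of the proof}\
\medskip

Every point of a minimal t.d.s.\ $(X,S)$ is minimal for $S^a$ when $a\ne0$. So (3)$\Rightarrow$(2) follows from Theorem~\ref{thm:main} with $k=1$, or from Theorem HSY. The implication (2)$\Rightarrow$(1) is trivial.

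Suppose that (3) fails. It suffices to find a counterexample for two of the sets $\A_i$, since the remaining minimal homeomorphisms can be chosen arbitrarily. If two of the sets contain linear polynomials, use Proposition~\ref{prop:linear}. Otherwise at most one set contains a linear polynomial. As (3) fails, there are then two sets neither of which is a single linear polynomial. Each of these contains a nonlinear polynomial or two distinct linear ones. By Lemmas~\ref{lem:nonlinear} and~\ref{lem:twolinear} both are avoidable, and Lemma~\ref{lem:match} shows that (1) fails. \qed

\end{document}
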